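\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand\vmax{\overline{v}}
\newcommand\E{\mathbb{E}}
\newcommand\M{\mathcal{M}}
\newcommand\F{\mathcal{F}}
\newcommand\gua{\underline{R}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Optimal Distributionally Robust Auctions\\ Beyond Known Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers one object to $n$ bidders whose private values may be correlated. She knows only a set containing the joint distribution of values, and she maximizes worst-case expected revenue over deterministic, dominant-strategy incentive compatible, ex post individually rational mechanisms. Suzdaltsev (2020) showed that a linear score auction is optimal when she knows the means and a common upper bound.

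We prove that a score auction is optimal under \emph{every} convex restriction on the marginal distributions, and for \emph{every} set of joint distributions closed under first-order stochastic dominance. Scores can be taken linear under upper bounds on dispersion, and we solve the cases of known variances and of bidder-specific upper bounds for all $n$. Linear scores also remain optimal under nonnegative covariances, which was open for $n\geq3$. With a known common marginal, a second-price auction with a reserve is optimal if the density is nondecreasing, and sequential posted prices are optimal if it is nonincreasing.
\end{abstract}

\section{Introduction}
A seller who knows the distributions of independent values should rank bidders by their ironed virtual values \citep{myerson1981}. Once values are correlated, no such ranking need be optimal, because the best price to offer one bidder can depend on the other bids in an intricate way. Finding the best deterministic auction for a given joint distribution is NP-hard with three bidders \citep{pp2011}.

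\citet{suzdaltsev2020} showed that ignorance can restore simplicity. His seller knows the mean of each value and one upper bound for all values, and evaluates a mechanism by its worst-case expected revenue. Among deterministic dominant-strategy mechanisms, it is then optimal to rank bidders by linear scores. His proof is tied to this particular information. It covers different upper bounds only for two bidders, and he leaves open both higher moments and, for three or more bidders, nonnegative covariances.

Our main result shows that the optimality of ranking has nothing to do with means. Keep the same class of mechanisms, and let the seller have \emph{any} convex information about the marginal distributions and none about their dependence. She might know moments, quantiles, supports, or the marginals in full. Then a score auction is optimal. The same is true for any set of joint distributions that is closed under raising values, and such a set may restrict correlation and need not be convex.

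We then determine the scores in three settings.
\begin{enumerate}
\item \emph{Means and upper bounds on dispersion.} Linear scores are optimal, and the best revenue guarantee is
\[
\max\Big\{\sum_i a_iP_i(a_i):\ a\geq0,\ \sum_i a_i\leq1\Big\},
\]
where $P_i$ is bidder $i$'s worst-case inverse demand. The seller thus earns what a monopolist with one unit of capacity would earn by discriminating among $n$ markets. We obtain explicit solutions for different upper bounds and for known variances.
\item \emph{Known marginals.} The problem reduces to choosing a schedule of prices on an interval. For a common marginal with a monotone density we solve it completely.
\item \emph{Means and lower bounds on covariances.} The corner-hitting linear score auctions of \citet{suzdaltsev2020} remain optimal for every $n$.
\end{enumerate}

The idea behind the main result is to follow the winner. Take any mechanism and start from the highest value profile. See who wins there, lower her value slightly, and repeat until the object goes unsold. Read from the bottom up, the resulting path is a list of prices for an ascending auction, and so defines a score auction. Each bidder's price on the path is, up to one step, a value at which she won in the original mechanism against higher opposing values. Hence whatever the new auction collects at a profile, the old mechanism collected no more at some higher profile. If Nature is free to raise values, this finishes the argument. For information about marginals, one further step based on duality is needed.

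All optimality claims in this paper are among deterministic mechanisms. We show by example that the main result fails for arbitrary sets of distributions, and that it does not extend to randomized mechanisms by taking lotteries over score auctions.

\subsection{Relation to literature}
The closest work is \citet{suzdaltsev2020}. We take from it the model, the linear score auctions, and the method of bounding revenue from below by a dual function and then rebuilding the mechanism around that bound. Its main theorem is a special case of each of our theorems \ref{dispersion} and \ref{cov}.

Other papers on known means work within particular families of mechanisms. \citet{kocyigit2020} study second-price auctions and highest-bidder lotteries, and \citet{che2022} shows that a random reserve is optimal among what he calls competitive mechanisms. For one bidder, \citet{carrasco2018} find optimal randomized mechanisms under moment conditions, and \citet{azar2013} find the best posted price given a mean and a variance. Corollary \ref{variance} extends the latter solution to $n$ competing bidders. \citet{bachrach2026} solve problems in which the seller knows an expected order statistic.

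The model with known marginals and unknown correlation is due to \citet{carroll2017}. For auctions, \citet{bei2019} prove that sequential posted prices are approximately optimal. \citet{he2022} find the best reserve price for a second-price auction and give conditions under which a random reserve is optimal among mechanisms that serve only a highest bidder. \citet{zhang2021} shows that, for two bidders and certain marginals, a random reserve is optimal among all dominant-strategy mechanisms. We are not aware of an earlier solution over all deterministic mechanisms with arbitrary marginals and $n$ bidders.

The price discrimination reading of auctions comes from \citet{bulow1989}, and the displayed program has the form of the ex ante relaxation of \citet{alaei2014}. Here it is the exact value of the problem. Our path construction resembles the construction of decay paths for monotone maps in control theory \citep{drw2010}, although we use no result from that literature.

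\subsection{Organization of the paper}
Section \ref{model} presents the model and the main theorem. Section \ref{prep} develops the path construction, and section \ref{proof} proves the theorem. Section \ref{param} computes optimal auctions. Section \ref{ext} treats covariances and gives the counterexample, and section \ref{concl} concludes. The remaining proofs are in the Appendix.

\section{Model}\label{model}
\textbf{Notation.} Vector inequalities are coordinatewise, and $v<w$ means strict inequality in every coordinate. We write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum, $(y,v_{-i})$ for $v$ with its $i$th coordinate replaced by $y$, and $x_+$ for $\max\{x,0\}$.

There is one object, worth zero to the seller, and $n\geq2$ bidders with quasilinear utility. The profile of private values lies in $V=\prod_i[0,\vmax_i]$, where $0<\vmax_i<\infty$. The seller knows that its distribution belongs to a nonempty set $\Delta$ of Borel distributions on $V$.

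Let $\M$ be the set of deterministic direct mechanisms, with Borel allocations and transfers $t_i$, that are dominant-strategy incentive compatible and ex post individually rational. The revenue guarantee of $M\in\M$ and the value of the seller's problem are
\[
\gua(M):=\inf_{F\in\Delta}\int\sum_i t_i\,dF,\qquad R^*:=\sup_{M\in\M}\gua(M).
\]

\begin{definition}
A \emph{score auction} is given by nondecreasing functions $s_i:[0,\vmax_i]\to[-\infty,\infty)$. The bidder with the highest score $s_i(v_i)$ wins if that score is nonnegative, with ties broken by index. She pays the infimum of her winning bids, and the others pay nothing. The auction is \emph{linear} if $s_i(v_i)=\beta_iv_i-\alpha_i$ with $\beta_i>0$ and $\alpha_i\geq0$.
\end{definition}

A score auction has a monotone allocation and threshold payments, so it belongs to $\M$.

\begin{definition}
The set $\Delta$ is \emph{upward closed} if, whenever $v$ and $w$ are random elements of $V$ with $w\geq v$ and the law of $v$ is in $\Delta$, the law of $w$ is in $\Delta$. It is \emph{marginal} if there is a convex set $\mathcal P$ of tuples $(\mu_1,\dots,\mu_n)$ such that $\Delta$ consists of all distributions whose tuple of marginals is in $\mathcal P$.
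\end{definition}

Lower bounds on the expectations of any increasing functions of the profile, such as order statistics or products of values, define an upward closed set. Equalities or inequalities on any moments of the individual values define a marginal set, and so does full knowledge of the marginals.

\begin{theorem}\label{main}
If $\Delta$ is upward closed or marginal, then some score auction $S$ satisfies $\gua(S)=R^*$.
\end{theorem}

No topological closedness of $\Delta$ is assumed, and the existence of an optimal mechanism is part of the conclusion.

\section{Preparations for the proof: price paths}\label{prep}
For $M\in\M$, let $T_M(v):=(\sum_it_i(v))_+$. This is a Borel function with values in $[0,\max_i\vmax_i]$. We need only one consequence of the incentive constraints.

\begin{lemma}\label{winner}
If $T_M(v)>0$, there is a bidder $i$ such that $T_M(y,v_{-i})\leq v_i$ for all $y\in[v_i,\vmax_i]$.
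\end{lemma}
\begin{proof}
Losers pay at most zero, so some bidder $i$ wins at $v$, and she pays at most $v_i$. If she lost at $(y,v_{-i})$ with $y>v_i$, adding the two incentive constraints would give $v_i\geq y$. So she wins there too, and incentive compatibility forces her payment to be the same.
\end{proof}

Fix $K>\max_i\vmax_i$ and put $L=nK$. A \emph{price path} is a map $\tau:[0,L]\to[0,K]^n$ whose coordinates are nondecreasing and 1-Lipschitz, with $\tau(L)=(K,\dots,K)$. The set $\mathcal T$ of price paths is compact in the uniform metric. A path defines a score auction $S(\tau)$ by
\[
s_i(v_i):=\max\{s:\tau_i(s)\leq v_i\},
\]
with $s_i(v_i)=-\infty$ if $v_i<\tau_i(0)$. All scores are below $L$. Because of ties, the revenue of $S(\tau)$ need not be semicontinuous in $\tau$. We therefore work with the lower bound
\[
\Gamma_\tau(v):=
\begin{cases}
0,& v<\tau(0),\\
\inf\{\tau_i(s):\ i,s\text{ such that }v_j<\tau_j(s)\text{ for all }j\neq i\},&\text{otherwise.}
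\end{cases}
\]
Taking $s=L$ shows that $0\leq\Gamma_\tau\leq K$.

\begin{lemma}\label{gamma}
The revenue of $S(\tau)$ at $v$ is at least $\Gamma_\tau(v)$. The map $(\tau,v)\mapsto\Gamma_\tau(v)$ is upper semicontinuous, and so is $\tau\mapsto\int\Gamma_\tau\,dF$ for every $F$.
\end{lemma}
\begin{proof}
If nobody wins, then $v<\tau(0)$ and $\Gamma_\tau(v)=0$. Suppose $i$ wins, and let $s=(\max_{j\neq i}s_j(v_j))_+<L$. Every winning bid of $i$ has a score of at least $s$, so she pays at least $\tau_i(s)$. For $s'>s$ we have $v_j<\tau_j(s')$ for all $j\neq i$, and hence $\Gamma_\tau(v)\leq\tau_i(s')$. Now let $s'\downarrow s$.

The function $\Gamma$ is the infimum of a family of functions, each continuous on an open subset of $\mathcal T\times V$ and equal to $+\infty$ off it. It is therefore upper semicontinuous. The last claim follows from Fatou's lemma.
\end{proof}

The next result describes all monotone lower bounds on revenue that a deterministic mechanism can meet.

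\begin{proposition}\label{path}
For a nondecreasing function $g:V\to\mathbb R$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T_M\geq g$ for some $M\in\M$.
\item[(b)] The function $g$ satisfies
\begin{equation}\tag{E}\label{E}
g(v)>0\quad\Longrightarrow\quad g(\vmax_i,v_{-i})\leq v_i\ \text{ for some }i.
\end{equation}
\item[(c)] $\Gamma_\tau\geq g$ for some price path $\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{winner} gives (a)$\Rightarrow$(b), and lemma \ref{gamma} gives (c)$\Rightarrow$(a). Assume (b), and extend $g$ to $[0,K]^n$ by $g(u):=g(u\wedge\vmax)$. Then $g(u)>0$ implies $g(K,u_{-i})\leq u_i$ for some $i$. In particular, $g\leq K$.

Let $\eps=K/N$ for a positive integer $N$, and let $u^0=(K,\dots,K)$. As long as $g(u^k)>0$, choose $i$ with $g(K,u^k_{-i})\leq u^k_i$ and obtain $u^{k+1}$ by lowering the $i$th coordinate by $\eps$. This coordinate is a multiple of $\eps$ and is at least $g(u^k)>0$, so it stays nonnegative. The process stops after $\ell\leq nN$ steps, with $g(u^\ell)\leq0$. Throughout,
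\begin{equation}\label{inv}
g(K,u^k_{-j})\leq u^k_j+\eps\qquad\text{for all }j.
\end{equation}
Indeed, \eqref{inv} holds at $u^0$. After a step it holds for the lowered coordinate by the choice of $i$. For every other coordinate the left side weakly falls and the right side is unchanged.

Set $\tau^\eps(L-k\eps)=u^k$, interpolate linearly, and put $\tau^\eps=u^\ell$ on $[0,L-\ell\eps]$. This is a price path. For each $s$ there is a $k$ with $\tau^\eps_j(s)\leq u^k_j\leq\tau^\eps_j(s)+\eps$ for all $j$. If $v_j<\tau_j^\eps(s)$ for all $j\neq i$, then \eqref{inv} gives
\[
g(v)\leq g(K,u^k_{-i})\leq\tau_i^\eps(s)+2\eps.
\]
If $v<\tau^\eps(0)$, then $g(v)\leq g(u^\ell)\leq0$. Thus $\Gamma_{\tau^\eps}\geq g-2\eps$. By upper semicontinuity, any limit point $\tau$ of these paths as $N\to\infty$ satisfies $\Gamma_\tau\geq g$.
\end{proof}

Taking $g(v)=\inf_{w\geq v}T_M(w)$ yields a statement that involves no distributions: \emph{for every $M\in\M$ there is a score auction whose revenue at each profile $v$ is at least $\inf_{w\geq v}T_M(w)$.}

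\section{Proof of theorem \ref{main}}\label{proof}
Let $G(\tau):=\inf_{F\in\Delta}\int\Gamma_\tau\,dF$. By lemma \ref{gamma}, $G$ attains its maximum on $\mathcal T$, and $\gua(S(\tau))\geq G(\tau)$. We fix $M\in\M$ and show that $\max G\geq\gua(M)$. This proves the theorem, together with the identity
\begin{equation}\label{value}
R^*=\max_{\tau\in\mathcal T}G(\tau).
\end{equation}

\medskip\noindent\textbf{Case I: $\Delta$ is upward closed.}
Fix $\eps>0$. Let $Q\subset V$ be a finite product grid containing $\vmax$, such that every $v\in V$ has some $w\in Q$ with $v_j\leq w_j\leq v_j+\eps$ for all $j$. Define the nondecreasing function
\[
g(v):=\min\{T_M(w):w\in Q,\ w\geq v\}.
\]
If $g(v)>0$, take such a nearby grid point $w$. Then $T_M(w)>0$, and lemma \ref{winner} gives an $i$ with
\[
g(\vmax_i,v_{-i})\leq T_M(\vmax_i,w_{-i})\leq w_i\leq v_i+\eps.
\]
Hence $g-\eps$ satisfies \eqref{E}, and $\Gamma_\tau\geq g-\eps$ for some $\tau$.

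Let $w(v)$ be the first minimizer in the definition of $g(v)$, for a fixed ordering of $Q$. This map is Borel, and $w(v)\geq v$. If $v$ has law $F\in\Delta$, then the law of $w(v)$ is in $\Delta$, so $\int g\,dF\geq\gua(M)$. Therefore $G(\tau)\geq\gua(M)-\eps$.

\medskip\noindent\textbf{Case II: $\Delta$ is marginal.}
We use the duality theorem of \citet{kellerer1984}. For Borel probability measures $\mu_i$ on compact intervals and a bounded Borel function $T$ on their product,
\begin{equation}\label{dual}
\inf_F\int T\,dF=\sup\Big\{\sum_i\int g_i\,d\mu_i:\ \sum_ig_i(v_i)\leq T(v)\text{ for all }v\Big\}.
\end{equation}
Here $F$ ranges over distributions with marginals $\mu_i$, and the $g_i$ over bounded Borel functions.\footnote{The theorem is usually stated with integrable $g_i$. For $0\leq T\leq K$, feasible $g_i$ have a common upper bound $b\geq0$, and replacing $g_i$ by $\max\{g_i,-nb\}$ preserves feasibility.} Fix $R'<\gua(M)$ and a nonempty finite set $A\subset\mathcal P$.

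\textbf{Step 1.} \emph{There are bounded Borel $g_i$ with $\sum_ig_i\leq T_M$ and $\sum_i\int g_i\,d\mu_i>R'$ for every $\mu\in A$.}

As $(g_i)$ ranges over the tuples with $\sum_ig_i\leq T_M$, the vectors $(\sum_i\int g_i\,d\mu_i)_{\mu\in A}$ form a convex subset of $\mathbb R^A$. Suppose this set misses the open orthant on which all coordinates exceed $R'$. A separating hyperplane then gives a convex combination of elements of $A$ at which the right side of \eqref{dual}, for $T=T_M$, is at most $R'$. This combination belongs to $\mathcal P$, so the left side is at least $\gua(M)$, a contradiction.

\textbf{Step 2.} \emph{Let $\hat g_i(y):=\sup_{u\leq y}g_i(u)$. Then $\hat g(v):=\sum_i\hat g_i(v_i)$ satisfies \eqref{E}.}

Suppose $\hat g(v)>0$, and let $0<\delta<\hat g(v)/n$. For each $j$ choose $z_j$ with $g_j(z_j)>\hat g_j(\vmax_j)-\delta$. Then choose $w_j\leq\min\{v_j,z_j\}$ with $g_j(w_j)>\hat g_j(v_j)-\delta$. This is possible: take $w_j=z_j$ if $z_j\leq v_j$, and otherwise take any near maximizer of $g_j$ on $[0,v_j]$. Now $T_M(w)\geq\sum_jg_j(w_j)>0$, so lemma \ref{winner} gives an $i$ with
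\[
v_i\geq w_i\geq T_M(z_i,w_{-i})\geq g_i(z_i)+\sum_{j\neq i}g_j(w_j)>\hat g(\vmax_i,v_{-i})-n\delta.
\]
Some $i$ occurs for arbitrarily small $\delta$, which proves \eqref{E}.

\textbf{Step 3.} By proposition \ref{path}, some path satisfies $\Gamma_\tau\geq\hat g\geq\sum_ig_i$. For every $\mu\in A$, this path lies in the closed set
\[
\mathcal T(\mu):=\Big\{\tau:\int\Gamma_\tau\,dF\geq R'\text{ for every $F$ with marginals }\mu\Big\}.
\]
So the sets $\mathcal T(\mu)$, $\mu\in\mathcal P$, have the finite intersection property. By compactness they have a common element $\tau$, and $G(\tau)\geq R'$. Since $R'<\gua(M)$ was arbitrary, the proof is complete.\qed

\section{Parametric solutions}\label{param}
In this section $\Delta$ consists of all distributions whose $i$th marginal lies in a nonempty convex set $\F_i$, for each $i$.

\subsection{Bounds on dispersion}
For a distribution $\mu$ with quantile function $\mu^{-1}$ and for $a\in[0,1)$, let
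\[
P_\mu(a):=\frac1{1-a}\int_0^{1-a}\mu^{-1}(u)\,du
\]
be the mean of its lowest $1-a$ of mass. Let $P_\mu(1)$ be the minimum of its support. Each $P_\mu$ is continuous on $[0,1]$, so $P_i:=\inf_{\mu\in\F_i}P_\mu$ is upper semicontinuous.

\begin{theorem}\label{dispersion}
Suppose each $\F_i$ is closed under mean-preserving contractions. Then
\begin{equation}\label{formula}
R^*=\max\Big\{\sum_ia_iP_i(a_i):\ a\geq0,\ \sum_ia_i\leq1\Big\},
\end{equation}
and a linear score auction is optimal. If a maximizer has $a_i=1$, the seller can post the price $P_i(1)$ to bidder $i$. Otherwise she can use scores of the form
\begin{equation}\label{scores}
s_i(v_i)=\frac{v_i-a_i\kappa_i}{1-a_i},\qquad \kappa_i\in[0,\vmax_i].
\end{equation}
\end{theorem}

The hypothesis allows known means or intervals for the means, bidder-specific intervals containing the supports, and upper bounds on the variance, the mean absolute deviation or any other convex moment. We first prove a bound from each side.

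\begin{lemma}\label{lower}
Let $a_i\in[0,1)$ with $\sum_ia_i\leq1$, and let $\kappa_i\geq0$. At every profile, the auction with scores \eqref{scores} earns at least
\[
\sum_ia_i\min\{\kappa_i,s_i(v_i)\}=\sum_ia_i\Big(\kappa_i-\frac{(\kappa_i-v_i)_+}{1-a_i}\Big).
\]
\end{lemma}
\begin{proof}
If there is no sale, all scores are negative and the bound is at most zero. If $i$ wins and $s=(\max_{j\neq i}s_j(v_j))_+$, she pays $a_i\kappa_i+(1-a_i)s\geq a_i\kappa_i+\sum_{j\neq i}a_js$.
\end{proof}

\begin{lemma}\label{upper}
Let the $\F_i$ be any nonempty convex sets, and let $d_i(p):=\inf_{\mu\in\F_i}\mu([p,\infty))$. Then
\[
R^*\leq W:=\sup\Big\{\sum_ia_ip_i:\ p_i\geq0,\ 0\leq a_i\leq d_i(p_i),\ \sum_ia_i\leq1\Big\}.
\]
\end{lemma}
\begin{proof}
By \eqref{value} it suffices to bound $G(\tau)$. Write $d_i^s=d_i(\tau_i(s))$. This is nonincreasing in $s$, and $d_i^L=0$.

Suppose $\sum_id_i^s<1$. Choose marginals under which the events $\{v_i\geq\tau_i(s)\}$ have probabilities close to $d_i^s$, and couple them so that these events are disjoint. On the $i$th event, $\Gamma_\tau\leq\tau_i(s)$. Outside all of them, $\Gamma_\tau\leq\min_i\tau_i(s)$, and $\Gamma_\tau=0$ if $s=0$. Passing to the limit,
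\begin{equation}\label{nature}
G(\tau)\leq\sum_id_i^s\tau_i(s)+\Big(1-\sum_id_i^s\Big)\min_i\tau_i(s),
\end{equation}
and the last term can be dropped when $s=0$.

If $\sum_id_i^0<1$, this gives $G(\tau)\leq W$. Otherwise, for each $\eta>0$ there are $s'<s\leq s'+\eta$ with $\sum_id_i^{s'}\geq1>\sum_id_i^s$. Choose $a$ with $d^s\leq a\leq d^{s'}$ and $\sum_ia_i=1$. Then \eqref{nature} yields
\[
G(\tau)\leq\sum_ia_i\tau_i(s)\leq\sum_ia_i\tau_i(s')+\eta\leq W+\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{dispersion}]
We claim that $a<d_i(p)$ implies $P_i(a)\geq p$. If not, some $\mu\in\F_i$ has $P_\mu(a)<p$. Collapsing the lowest $1-a$ of its mass to the point $P_\mu(a)$ is a mean-preserving contraction, and it leaves mass at most $a$ on $[p,\infty)$. This contradicts $a<d_i(p)$. Consequently, for $(a,p)$ feasible in lemma \ref{upper} and $0<\theta<1$,
\[
\theta\sum_ia_ip_i\leq\sum_i\theta a_iP_i(\theta a_i).
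\]
Letting $\theta\uparrow1$ proves that $R^*$ is at most the right side of \eqref{formula}.

For the converse, take a maximizer $a$. If $a_i=1$, bidder $i$ accepts the price $P_i(1)$ almost surely. Posting it is a linear score auction in which the other scores are always negative. Suppose instead that all $a_i<1$. By the formula of \citet{ru2002},
\[
P_\mu(a_i)=\max_{\kappa\in[0,\vmax_i]}\Big(\kappa-\frac{\E_\mu(\kappa-v_i)_+}{1-a_i}\Big).
\]
The maximand is concave and continuous in $\kappa$ on a compact interval, and affine and weakly continuous in $\mu$ on a convex set. By the minimax theorem of \citet{sion1958}, a single $\kappa_i$ makes it at least $P_i(a_i)$ for all $\mu\in\F_i$. Now take expectations in lemma \ref{lower}.
\end{proof}

In the next two corollaries, each weight $a_i$ depends on a shadow price $\xi$ for the object, and \emph{$\xi$ is the smallest nonnegative number for which $\sum_ia_i\leq1$}.

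\begin{corollary}[Different upper bounds]\label{bounds}
Suppose the seller knows only the means $m_i\in(0,\vmax_i)$. Put
\[
a_i=1-\sqrt{\frac{\vmax_i-m_i}{\vmax_i-\xi}}\ \text{ if }m_i>\xi,\qquad a_i=0\ \text{ otherwise}.
\]
Then the scores $(v_i-a_i\vmax_i)/(1-a_i)$ are optimal, and
\[
R^*=\xi+\sum_{i:\,m_i>\xi}\Big(\sqrt{\vmax_i-\xi}-\sqrt{\vmax_i-m_i}\Big)^2.
\]
\end{corollary}

For equal bounds, and for $n=2$, this agrees with the solutions of \citet{suzdaltsev2020}. Variances can be handled with no upper bound at all.

\begin{corollary}[Known variances]\label{variance}
Let $V=[0,\infty)^n$. Suppose $v_i$ has mean $m_i>0$ and variance either equal to $\sigma_i^2>0$ or at most $\sigma_i^2$. Define $x_i\geq0$, $a_i$ and $r_i$ by
\[
x_i^3+3x_i=\frac{2(m_i-\xi)_+}{\sigma_i},\qquad a_i=\frac{x_i^2}{1+x_i^2},\qquad r_i=a_i\xi+\frac{\sigma_ix_i(1+x_i^2)}2.
\]
Then the scores $(1+x_i^2)(v_i-r_i)$ are optimal, and $R^*=\xi+\frac12\sum_i\sigma_ix_i^3$.
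\end{corollary}

With symmetric bidders this is a second-price auction with a reserve, and $R^*=m-\sigma/\sqrt{n-1}$ once $n$ is large enough for $\xi$ to be positive.

\subsection{Known marginals}
Now let $\F_i=\{\mu_i\}$, and write $q_i(p)=\mu_i([p,\infty))$. A \emph{schedule} consists of a number $C\in[0,\max_i\vmax_i]$ and nonincreasing functions $B_i:[0,C]\to[0,\infty)$ with $\sum_iB_i(s)=C-s$. These functions are 1-Lipschitz, and the rates $a_i(s):=-B_i'(s)$ are nonnegative and sum to one almost everywhere. One can think of $s+B_i(s)$ as bidder $i$'s price at time $s$ in an ascending auction. The prices rise at unit speed, except that one unit of delay is shared among the bidders at each moment.

\begin{proposition}\label{schedule}
For arbitrary marginals, $R^*$ is the supremum over all schedules of
\[
J:=\sum_i\int_0^Ca_i(s)\,q_i\big(s+B_i(s)\big)\,ds.
\]
\end{proposition}

\begin{corollary}\label{dichotomy}
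Suppose all bidders have the same marginal on $[0,\vmax]$, with $q_i=q$.
\begin{enumerate}
\item If $q$ is concave on $[0,\vmax]$, as with a nondecreasing density, then
\[
R^*=\max_{0\leq r\leq\vmax/n}\ \frac n{n-1}\int_r^{nr}q(p)\,dp.
\]
A second-price auction with a maximizing reserve $r$ is optimal.
\item If $q$ is convex on $[0,\vmax]$, as with a nonincreasing density, then
\[
R^*=\max_{0=p_0\leq p_1\leq\dots\leq p_n\leq\vmax}\ \sum_{i=1}^n(p_i-p_{i-1})\,q(p_i).
\]
It is optimal to approach the bidders one at a time with maximizing prices $p_n,\dots,p_1$, in this order.
\end{enumerate}
\end{corollary}

For uniform values on $[0,1]$ both parts apply, and both give $R^*=n/(2n+2)$.

\section{Extensions}\label{ext}
\subsection{Covariance constraints}
Known means together with bounds on covariances define a set that is in general neither marginal nor upward closed. The conclusion nevertheless survives, with linear scores. Assume a common upper bound, normalized to one. Following \citet{suzdaltsev2020}, call an auction with scores $(v_i-r_i)/(1-r_i)$, where $r\in[0,1)^n$, \emph{corner-hitting}.

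\begin{theorem}\label{cov}
Let $\Delta$ consist of the distributions on $[0,1]^n$ with means $m\in(0,1)^n$ and $\mathrm{Cov}(v_i,v_j)\geq c_{ij}$ for all $i<j$. Suppose some member of $\Delta$ satisfies all these inequalities strictly. Then a corner-hitting linear score auction attains $R^*$.
\end{theorem}

The assumption holds for $c_{ij}=0$: take comonotone values in $\{0,1\}$. Very negative $c_{ij}$ give back the problem with known means.

\begin{proof}
\textbf{Step 1: a dual function.} Fix $M\in\M$, let $\gamma_{ij}=c_{ij}+m_im_j$, and define
\[
h(y,z):=\inf\Big\{\int T_M\,dF:\ \E_Fv=y,\ \E_Fv_iv_j\geq z_{ij}\text{ for }i<j\Big\}.
\]
This function is convex, nonnegative and nondecreasing in $z$. It is finite near $(m,\gamma)$, because the mean of the strictly feasible distribution can be moved in any direction by mixing in a small point mass. So $h$ has a subgradient $(\lambda,\zeta)$ at $(m,\gamma)$, and $\zeta\geq0$. Applying the subgradient inequality to point masses gives
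\[
T_M(v)\geq g(v):=h(m,\gamma)+\lambda\cdot(v-m)+\sum_{i<j}\zeta_{ij}(v_iv_j-\gamma_{ij}).
\]
Moreover $g\leq1$, and $\int g\,dF\geq\gua(M)$ for all $F\in\Delta$. The function $g$ is supermodular and affine in each coordinate, but it need not be monotone.

\textbf{Step 2: the reserve prices.} Let $\hat g(u):=\max_{0\leq w\leq u}g(w)$. Let $Z$ be the set of $v\in[0,1]^n$ such that
\begin{equation}\label{Z}
\hat g(v)=g(v)\leq0\qquad\text{and}\qquad v_j\leq\big(g(1,v_{-j})\big)_+\ \text{ for all }j.
\end{equation}
It is compact, and it contains $0$ because $T_M(0)=0$. For $v\in Z$ and any $w$, supermodularity gives $g(w)-g(w\vee v)\leq g(w\wedge v)-g(v)\leq0$. As $g$ is affine in each coordinate, it follows that
\begin{equation}\label{join}
\hat g(y,v_{-i})=\max\{g(v),g(y,v_{-i})\}\qquad\text{for }v\in Z,\ y\geq v_i.
\end{equation}
Let $r$ maximize $\sum_jv_j$ over $Z$. We claim that
\begin{equation}\label{reserve}
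g(1,r_{-i})\leq r_i\qquad\text{for all }i.
\end{equation}
Suppose this fails for $i$, and let $r'=(y,r_{-i})$ with $r_i<y<g(1,r_{-i})$. Since $g(1,r_{-i})>0\geq g(r)$, the slope of $g$ in coordinate $i$ is positive at $r$. By supermodularity it is positive at all higher points. Hence
\[
g(1,r'_{-j})>g(1,r_{-j})\qquad\text{for all }j\neq i.
\]
Thus $r'$ satisfies the second condition in \eqref{Z}, and $\hat g(r')=g(r')$ by \eqref{join}.

If $g(r')>0$, lemma \ref{winner} gives a $j$ with $r'_j\geq T_M(r')>0$ and $r'_j\geq g(1,r'_{-j})$. The choice of $y$ rules out $j=i$. For $j\neq i$, positivity of $r_j$ and \eqref{Z} give $r'_j=r_j\leq g(1,r_{-j})<g(1,r'_{-j})$, which is also impossible. So $g(r')\leq0$ and $r'\in Z$. This contradicts the choice of $r$ and proves \eqref{reserve}.

\textbf{Step 3: the auction.} We have $r_i<1$, since $r_i=1$ and \eqref{Z} would give $1\leq(g(r))_+=0$. For $s\in[0,1]$ put $\tau_j(s)=r_j+s(1-r_j)$. We claim that
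\begin{equation}\label{line}
\hat g(1,\tau_{-i}(s))\leq\tau_i(s).
\end{equation}
At $s=0$ this follows from \eqref{join} and \eqref{reserve}, and at $s=1$ from $g\leq1$. The left side is the maximum of $g$ over the vertices of a box. At each vertex, $g$ is a polynomial of degree at most two in $s$ whose quadratic coefficient is nonnegative, because $\zeta\geq0$. So the left side is convex in $s$, while the right side is affine. This proves \eqref{line}.

Consider the corner-hitting auction with reserves $r$. If it makes no sale, then $v\leq r$ and $g(v)\leq\hat g(r)\leq0$. If $i$ wins and $s=(\max_{j\neq i}s_j(v_j))_+$, then $v_{-i}\leq\tau_{-i}(s)$, and by \eqref{line} her payment $\tau_i(s)$ is at least $g(v)$. The auction therefore guarantees at least $\gua(M)$.

\textbf{Step 4: attainment.} Apply steps 1 and 2 to mechanisms $M_k$ with $\gua(M_k)\to R^*$, obtaining $g_k$ and $r^k$. The set $\Delta$ contains a distribution $F_0$ with full support, obtained by mixing the strictly feasible distribution with a little of a full-support one with mean $m$. Since $1-g_k\geq0$ and $\int(1-g_k)\,dF_0\leq1-\gua(M_k)$, the $g_k$ are bounded in a finite-dimensional space of polynomials. Along a subsequence, $(g_k,r^k)\to(g,r)$. The properties $g\leq1$, $\zeta\geq0$, \eqref{Z} and \eqref{reserve} pass to the limit, and $\int g\,dF\geq R^*$ for all $F\in\Delta$. Step 3 uses nothing else, so it applies to $(g,r)$.
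\end{proof}

\subsection{Limits of the main result}
One might hope that theorem \ref{main} holds for every $\Delta$, or that lotteries over score auctions are optimal among randomized mechanisms under its hypotheses. Both statements are false.

Let $V=[0,100]^2$. Let $F$ put probability $0.98$ on $(1,1)$ and $0.01$ on each of $(10,100)$ and $(100,10)$. A score auction that does not sell at $(1,1)$ earns at most $2$ under $F$. One that does sell there also sells at $(10,10)$, and the winner at that profile pays at most $10$ when her value rises to $100$. So every score auction, and every lottery over score auctions, earns at most $2.08$ under $F$.

Define two mechanisms by personal prices, which a bidder accepts whenever her value is at least the price. In both, bidder 1 faces the price $1$ if $v_2<10$, and bidder 2 faces the price $10$ if $v_1<10$. In the remaining cases:
\begin{itemize}
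\item In $M_1$, bidder 1 faces the price $10$ and bidder 2 receives no offer.
\item In $M_2$, each faces the price $100$, except that bidder 2 receives no offer if $v_1=100$.
\end{itemize}
The bidders never both accept, so $M_1,M_2\in\M$. The mechanism $M_2$ earns $2.98$ under $F$. Hence theorem \ref{main} fails for $\Delta=\{F\}$.

Now let $\Delta$ be the smallest upward closed set containing $F$. Run $M_1$ with probability $0.1$ and $M_2$ with probability $0.9$. Expected revenue is at least $1$ at every $v\geq(1,1)$, and at least $91$ at every $v\geq(10,100)$ or $v\geq(100,10)$. This lottery guarantees $2.80$, more than any lottery over score auctions.

\section{Conclusion}\label{concl}
For a seller restricted to deterministic mechanisms, ranking bidders by scores is optimal under any convex information about the marginals and under any information that is preserved when values rise. The form of the information matters only for the shape of the scores. They can be taken linear under upper bounds on dispersion and under lower bounds on covariances.

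We have not found the optimal randomized mechanism, even for known means. The example in section \ref{ext} shows that randomizing over score auctions is not a general answer, but it does not decide whether doing so suffices for marginal sets. Our arguments also rely on there being a single object, since lemma \ref{winner} identifies revenue with the payment of one bidder.

\section*{Appendix: missing proofs}

\begin{proof}[Proof of corollary \ref{bounds}]
The highest $a$ of mass contributes at most $a\vmax_i$ to the mean. Two-point distributions with high value $\vmax_i$ then show that $P_i(a)=(m_i-a\vmax_i)_+/(1-a)$ for $a<1$, and $P_i(1)=0$. Since any weight can be lowered to zero, we may drop the positive part in \eqref{formula}.

The function $f_i(a)=a(m_i-a\vmax_i)/(1-a)$ has the strictly decreasing derivative $\vmax_i-(\vmax_i-m_i)/(1-a)^2$, which equals $m_i$ at zero. Hence the stated $a_i$ maximizes $f_i(a)-\xi a$ on $[0,1)$. The maximum is $(\sqrt{\vmax_i-\xi}-\sqrt{\vmax_i-m_i})^2$ if $m_i>\xi$, and zero otherwise. The weights are continuous in $\xi$, so either $\xi=0$ or $\sum_ia_i=1$. They therefore solve \eqref{formula}, with the stated value. Lemma \ref{lower} with $\kappa_i=\vmax_i$ shows that the stated auction guarantees $\sum_if_i(a_i)$.
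\end{proof}

\begin{proof}[Proof of corollary \ref{variance}]
Write $x(a)=\sqrt{a/(1-a)}$ and $f_i(a)=a(m_i-\sigma_ix(a))$. Then $f_i'(a)=m_i-\sigma_i(x^3+3x)/2$, which is strictly decreasing. As in the previous proof, the stated weights maximize $\sum_if_i(a_i)$ subject to $\sum_ia_i\leq1$. Since $f_i(a_i)-\xi a_i=\sigma_ix_i^3/2$, the maximum is $f^*:=\xi+\frac12\sum_i\sigma_ix_i^3$.

\emph{Lower bound.} For $a_i>0$ let $\kappa_i=m_i+\sigma_i(1-x_i^2)/(2x_i)$, and for $a_i=0$ let $\kappa_i=0$. In both cases $a_i\kappa_i=r_i$. For $a_i>0$, the Cauchy--Schwarz inequality gives the bound of \citet{scarf1958},
\[
\E(\kappa_i-v_i)_+\leq\tfrac12\Big(\kappa_i-m_i+\sqrt{(\kappa_i-m_i)^2+\sigma_i^2}\Big)=\frac{\sigma_i}{2x_i}.
\]
Lemma \ref{lower} does not use boundedness of values. It shows that the auction guarantees $\sum_ia_i(m_i-\sigma_ix_i)=f^*$.

\emph{Upper bound.} Restrict the mechanism to $[0,H]^n$ for a large $H$. Let $\F_i$ consist of the distributions on $[0,H]$ with mean $m_i$ and variance exactly $\sigma_i^2$, and put $\eta_i=\sigma_i^2/(\sigma_i^2+(H-m_i)^2)$. The distribution with mass $b$ at $m_i+\sigma_i/x(b)$ and mass $1-b$ at $m_i-\sigma_ix(b)$ belongs to $\F_i$ whenever $b\geq\eta_i$ and $m_i-\sigma_ix(b)\geq0$. For large $H$ we have $m_i-\sigma_ix(\eta_i)>0$.

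Suppose $p>0$ and $\eta_i<a\leq d_i(p)$. Then $p\leq m_i-\sigma_ix(a)$, where $x(1)=\infty$. Otherwise some $b\in[\eta_i,a)$ would satisfy $0\leq m_i-\sigma_ix(b)<p$, and the corresponding distribution would give $d_i(p)\leq b<a$. So each positive term $a_ip_i$ in lemma \ref{upper} is at most $f_i(a_i)$ if $a_i>\eta_i$. If $a_i\leq\eta_i$ it is at most $H\eta_i$, because $d_i$ vanishes above $H$. Hence $R^*\leq f^*+H\sum_i\eta_i$, and the last term tends to zero as $H\to\infty$.
\end{proof}

\begin{proof}[Proof of proposition \ref{schedule}]
By proposition \ref{path} and steps 1 and 2 of section \ref{proof}, $R^*$ is the supremum of $\sum_i\int g_i\,d\mu_i$ over bounded nondecreasing $g_i$ whose sum $g$ satisfies \eqref{E}.

Given a schedule, let $\tau_i(s)=s+B_i(s)$, which is continuous and nondecreasing, and define
\[
g^B(v):=\sum_i\int_0^Ca_i(s)\,\mathbf 1\{v_i\geq\tau_i(s)\}\,ds.
\]
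Its expectation is $J$. Suppose $g^B(v)>0$, and let $\bar s$ be the largest $s$ at which $v_i\geq\tau_i(s)$ for some $i$. For such an $i$,
\[
g^B(\vmax_i,v_{-i})\leq\int_0^Ca_i+\sum_{j\neq i}\int_0^{\bar s}a_j=\bar s+B_i(\bar s)\leq v_i.
\]
So $g^B$ satisfies \eqref{E}, and $R^*\geq J$.

Conversely, let $g=\sum_ig_i$ be nondecreasing and satisfy \eqref{E}. Extend each $g_i$ by a constant above $\vmax_i$, so that \eqref{E} holds on $[0,\infty)^n$. Replacing $g_i(y)$ by $\eps^{-1}\int_0^\eps g_i(y+u)\,du-\eps/n$ lowers $g$ by at most $\eps$. It also preserves \eqref{E}, as one sees by applying \eqref{E} at $v+(\eps,\dots,\eps)$. We may therefore assume that the $g_i$ are continuous.

Put $C=g(\vmax)$. If $C\leq0$, the schedule of length zero is at least as good as $g$. Otherwise \eqref{E} gives $C\leq\max_i\vmax_i$. Let $D_i(y)=g_i(\vmax_i)-g_i(y)$, so that $g(v)=C-\sum_iD_i(v_i)$. Condition \eqref{E} says that $g(v)>0$ implies $g(v)\leq v_i-D_i(v_i)$ for some $i$.

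For $s\geq0$, let $A_i(s)$ be the unique $y\geq0$ with $D_i(s+y)=y$. The function $A_i$ is continuous and nonincreasing. Applying \eqref{E} at the profile $v_i=s+A_i(s)$ gives
\begin{equation}\label{capacity}
\sum_iA_i(s)\geq C-s.
\end{equation}

There is a schedule with $B_i\leq A_i$ for all $i$. To construct it, start from $B(C)=0$ and move down in steps of $\delta=C/N$. If $B(s)\leq A(s)$ and $\sum_iB_i(s)=C-s$, then \eqref{capacity} and monotonicity of $A$ allow us to choose $B(s-\delta)$ between $B(s)$ and $A(s-\delta)$ with sum $C-s+\delta$. Interpolate linearly and take a uniform limit point as $N\to\infty$.

Finally, fix $v_i$. The set of $s$ with $v_i<s+B_i(s)$ is either empty or an interval ending at $C$. For each $s$ in it,
\[
D_i(v_i)\geq D_i(s+A_i(s))=A_i(s)\geq B_i(s)=\int_s^Ca_i.
\]
Hence $D_i(v_i)\geq\int_0^Ca_i(s)\mathbf 1\{v_i<\tau_i(s)\}\,ds$. Summing over $i$ gives $g\leq g^B$, so $\sum_i\int g_i\,d\mu_i\leq J$.
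\end{proof}

\begin{proof}[Proof of corollary \ref{dichotomy}]
Take a schedule and put $r_i=B_i(0)$, so that $\sum_ir_i=C$. All prices $\tau_i(s)=s+B_i(s)$ lie in $[0,C]\subset[0,\vmax]$. Since $a_i=1-\tau_i'$, a change of variables gives
\begin{equation}\label{split}
J=\int_0^C\sum_iq\big(s+B_i(s)\big)\,ds-\sum_i\int_{r_i}^Cq(p)\,dp.
\end{equation}

Suppose $q$ is concave. The map $r\mapsto-\int_r^Cq$ is also concave, because $q$ is nonincreasing. By Jensen's inequality, both terms of \eqref{split} are maximized by $B_i(s)=(C-s)/n$. With $r=C/n$, this schedule has $J=\frac n{n-1}\int_r^{nr}q$ and
\[
g^B(v)=\frac1{n-1}\sum_i\big(\min\{v_i,nr\}-r\big)_+.
\]
This is zero if all values are below $r$. Otherwise the highest bidder contributes at most $r$, and the others together contribute at most $(v_{(2)}-r)_+$, where $v_{(2)}$ is the second-highest value. So the second-price auction with reserve $r$ earns at least $g^B$.

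Suppose $q$ is convex. Relabel the bidders so that $r_1\leq\dots\leq r_n$, and put $p_i=r_1+\dots+r_i$. Let $B^*$ be the schedule with $a_i=1$ on $[p_{i-1},p_i]$, which is the shortest-job-first rule of scheduling theory. It also has $B^*_i(0)=r_i$. The sum of the $k$ largest entries of $B(s)$ is at most
\[
\min\{C-s,\ r_{n-k+1}+\dots+r_n\},
\]
and $B^*(s)$ attains this bound for every $k$. Thus $B^*(s)$ majorizes $B(s)$. By Karamata's inequality, passing to $B^*$ weakly raises the first term of \eqref{split}, and it leaves the second unchanged. The value of $B^*$ is $\sum_i(p_i-p_{i-1})q(p_i)$.

Conversely, for any $0=p_0\leq\dots\leq p_n$, offering $p_n$ to bidder $n$, then $p_{n-1}$ to bidder $n-1$, and so on, earns
\[
\max_ip_i\mathbf 1\{v_i\geq p_i\}\geq\sum_i(p_i-p_{i-1})\mathbf 1\{v_i\geq p_i\}.
\]
The maximum over prices is attained because $q$ is upper semicontinuous.
\end{proof}

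\end{document}
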